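\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{cite}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm{d}}
\allowdisplaybreaks

\begin{document}

\title{Nonlinear rigidity of Ricci polynomial gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the full field equations of Ricci polynomial gravity, and of every Lagrangian that is a smooth function of the Ricci tensor, in $n\geq3$ dimensions. Around suitable vacua $R_{\mu\nu}=\chi g_{\mu\nu}$ these models are known to agree with Einstein gravity in perturbation theory. We prove an exact statement. There is a constant $\epsilon>0$, fixed by the Lagrangian and by $\chi$, such that a connected solution is Einstein everywhere once $R_{\mu\nu}-\chi g_{\mu\nu}$ and its first three covariant derivatives are smaller than $\epsilon$ at a single point. This gap exists if and only if the linear spectrum is that of Einstein gravity. We also find the sharp regularity threshold for the propagation of the Einstein condition. It follows, without symmetry assumptions, that every solution asymptotic to such a vacuum is an Einstein manifold. This gives positivity of energy, and the uniqueness of black holes expected by Li, Liu and L\"u under flat or (A)dS asymptotics. Finally, the largest number of ghost free vacua of a single trace model of order $N$ is shown to be $N/2+O(n)$.
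\end{abstract}

\section{Introduction}

This work concerns the nonlinear dynamics of gravity models whose Lagrangian is built from the Ricci tensor. Higher curvature terms can improve the ultraviolet behavior of gravity, but they usually introduce a massive ghost \cite{Stelle}. Lovelock gravity avoids the ghost by having second order field equations \cite{Lovelock}. Other models, such as Einsteinian cubic gravity \cite{ECG}, keep fourth order equations and remove the extra modes only from the linear spectrum of a vacuum. Hao and Zhao \cite{HZ} introduced Ricci polynomial gravity and showed that, for every $n>2$ and every order $N\geq4$, the ghost and the scalar can be removed in this sense around at least one maximally symmetric vacuum. Wang and Zhao \cite{WZ} extended the analysis to traces of analytic functions of the Ricci tensor. Li, Liu and L\"u \cite{LLL} constructed multi-trace models whose linearization is that of Einstein gravity on all Einstein backgrounds. They expected Schwarzschild to be the only black hole within their static ansatz, and left open whether there are other static black holes.

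The results that we know beyond linear order are perturbative. Models of this kind reproduce the Einstein equations order by order in the amplitude of a perturbation \cite{BCM} or in the coupling \cite{MB,MMR}. Such expansions do not detect non-analytic branches. They hold in quadratic gravity too, where non-Einstein black holes have nevertheless been found \cite{LPPS} and where uniqueness arguments need staticity and a curvature bound \cite{Nelson}. Beltr\'an Jim\'enez and Jim\'enez-Cano \cite{BJ} argued, using homogeneous cosmologies, that a vacuum with a reduced spectrum lies on a singular surface in phase space. A recent study of Ricci Lagrangians likewise stresses that the linear reduction does not establish nonlinear equivalence with general relativity \cite{Suo}.

We determine what happens near such a vacuum for all Ricci Lagrangians. Our main result, Theorem~\ref{gap}, says that a non-Einstein solution stays a fixed distance away from the Einstein condition \emph{at every point of spacetime}. The distance does not depend on the solution or on its Weyl curvature, and the property characterizes the vacua with Einstein spectrum. Theorem~\ref{rough} treats metrics of low regularity and is sharp. Theorem~\ref{asym} shows that the usual boundary conditions select exactly the solutions of general relativity. Along the way, Proposition~\ref{count} replaces ``at least one'' ghost free vacuum by a count that is optimal up to an additive constant in each dimension.

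\section{Field equation and vacuum solutions}

Let $\mathcal R_k$ be the trace of the $k$-th power of the matrix $R^\mu{}_\nu$. We consider the action
\begin{align}
I=\frac1{2\kappa}\int\dd^nx\sqrt{|g|}\,F(\mathcal R_1,\dots,\mathcal R_n),\qquad n\geq3,\quad\kappa>0,
\label{action}
\end{align}
with $F$ smooth. By the Cayley--Hamilton theorem, this includes all polynomials in the traces $\mathcal R_k$. The RicPoly${}_{(n,N)}$ model of \cite{HZ} is the single trace case
\[
F=\tr P(R^\mu{}_\nu),\qquad P(x)=x+\alpha_2x^2+\dots+\alpha_Nx^N .
\]
With $\Pi^{\mu\nu}=\partial F/\partial R_{\mu\nu}$, the field equation is \cite{WZ,Suo}
\begin{align}
E_{\mu\nu}&\equiv\Pi_\mu{}^\rho R_{\rho\nu}-\tfrac12Fg_{\mu\nu}+\mathcal D[\Pi]_{\mu\nu}=0,\label{fe}\\
\mathcal D[\Pi]_{\mu\nu}&=\tfrac12\Box\Pi_{\mu\nu}+\tfrac12g_{\mu\nu}\nabla^\rho\nabla^\lambda\Pi_{\rho\lambda}-\nabla^\rho\nabla_{(\mu}\Pi_{\nu)\rho},\nonumber
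\end{align}
and $\nabla^\mu E_{\mu\nu}=0$ identically. A \emph{solution} will always mean a solution of this sourceless equation on a connected manifold. We work in Lorentzian signature, although the proofs of rigidity do not use the signature.

Fix a constant $\chi$, put $S_{\mu\nu}=R_{\mu\nu}-\chi g_{\mu\nu}$, and expand
\begin{align}
F&=F_0+\sigma\tr S+\tfrac12\beta\tr S^2+\tfrac12\gamma(\tr S)^2+W(S),\qquad W=O(|S|^3),\label{exp}\\
\Pi&=\sigma g+\beta S+\gamma(\tr S)g+Q(S),\qquad Q=\partial W/\partial S.\nonumber
\end{align}
Metrics with $S=0$ solve \eqref{fe} exactly when $F_0=2\chi\sigma$. In that case we call $\chi$ a \emph{vacuum}. Writing $\widetilde\Pi=\Pi-\sigma g$ and $\widetilde F=F-F_0-\sigma\tr S$, we then have, for any metric,
\begin{align}
E=\sigma\big(S-\tfrac12(\tr S)g\big)+\chi\widetilde\Pi+\mathcal D[\widetilde\Pi]+\widetilde\Pi S-\tfrac12\widetilde Fg.
\label{exact}
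\end{align}
In RicPoly${}_{(n,N)}$ one has $\sigma=P'(\chi)$, $\beta=P''(\chi)$ and $\gamma=0$, and the vacua are the real roots of
\[
A(x)=xP'(x)-\tfrac n2P(x).
\]

\section{Linear perturbations}

\textbf{(a) The spectrum}

We first recall the linear theory \cite{HZ,WZ,LLL}. On any background with $S=0$, eq.~\eqref{exact} gives
\[
\delta E=\sigma\big(\delta S-\tfrac12(\tr\delta S)g\big)+(\chi+\mathcal D)\big[\beta\,\delta S+\gamma(\tr\delta S)g\big].
\]
For a transverse traceless perturbation $h$, write $\delta S=\mathcal Lh$. Then $\delta E=(\sigma-\beta\mathcal L)\mathcal Lh$, so $\beta\neq0$ produces two poles with opposite residues, or a double pole. If $\beta=0$ and $\gamma\neq0$, the trace equation propagates a scalar. We therefore call a vacuum \emph{Einstein-like} if
\begin{align}
\beta=\gamma=0,\qquad\sigma\neq0.\label{EL}
\end{align}
We call it \emph{ghost free} if in addition $\sigma>0$, so that the only linear excitation is the massless graviton and the Newton constant is positive. In RicPoly${}_{(n,N)}$ this means
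\begin{align}
A(\chi)=0,\qquad P''(\chi)=0,\qquad P'(\chi)>0.\label{GF}
\end{align}
The three conditions imposed in \cite{HZ} for $\chi\neq0$ amount to \eqref{GF} with $P'(\chi)=1$. Our results thus apply to all the models tabulated there.

\medskip
\textbf{(b) The number of ghost free vacua}

At a ghost free vacuum, $A'(\chi)=(1-\frac n2)P'(\chi)<0$. This relation between the slope of the vacuum polynomial and the Newton constant is familiar from other models \cite{BCHM}. It forces a further root of $A$ between any two ghost free vacua. Since $\deg A\leq N$, at most $(N+1)/2$ vacua are ghost free.

For a lower bound we separate the scales of the vacua, in the manner of Viro's patchworking \cite{Viro}. Given $m\geq1$ and a small $\varepsilon>0$, set
\[
\widetilde P(x)=\varepsilon x+\sum_{l=n}^{n+2m}c_l\,\varepsilon^{e_l}x^l,\qquad
e_l=\sum_{k=1}^{m-1}\max(l-n-2k,0),\qquad c_n=1 .
\]
Impose $x\widetilde P'-\frac n2\widetilde P=0$ and $x^2\widetilde P''=0$ at the points $\chi_j=\varepsilon^{-j}$, $j=0,\dots,m-1$. These are $2m$ linear equations for $c_{n+1},\dots,c_{n+2m}$.

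At $\chi_j$ the $l$-th monomial carries the factor $\varepsilon^{e_l-jl}$. The sequence $e_l$ is convex, and has slope $j$ precisely for $i\leq l\leq i+2$, where $i=n+2j$. These three monomials therefore carry the lowest power of $\varepsilon$. Its exponent is at most $-jn$, which is less than the exponent $1-j$ of the linear term. Dividing by this power and letting $\varepsilon\to0$, we obtain
\[
\sum_{l=i}^{i+2}\big(l-\tfrac n2\big)c_l=0,\qquad\sum_{l=i}^{i+2}l(l-1)c_l=0 .
\]
In terms of $\tau_j=c_i+c_{i+1}+c_{i+2}$, the general solution is
\[
c_i=\tfrac12(i+1)(i+2-n)\,\tau_j,\qquad c_{i+2}=\tfrac12\,i(i+1-n)\,\tau_j .
\]
Both factors are positive because $i\geq n$. Starting from $c_n=1$, the limiting system thus has a unique solution, and all $\tau_j$ are positive.

By continuity the system is solvable for small $\varepsilon$, with $\widetilde P(\chi_j)>0$. Hence $\widetilde P'(\chi_j)=n\widetilde P(\chi_j)/2\chi_j>0$. The polynomial $P=\widetilde P/\varepsilon$ satisfies \eqref{GF} at every $\chi_j$. It also does so at $\chi=0$, since $n\geq3$. We have shown the following.

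\begin{proposition}\label{count}
For $N\geq n$, the largest number $M$ of ghost free vacua of a model RicPoly${}_{(n,N')}$ with $N'\leq N$ satisfies
\[
\Big\lfloor\frac{N-n}2\Big\rfloor+1\leq M\leq\Big\lfloor\frac{N+1}2\Big\rfloor .
\]
\end{proposition}

The upper bound is attained for $n=4$, $N=5$ by $P=x+10x^3/\chi^2-3x^5/\chi^4$. In this model the Minkowski, de Sitter and anti-de Sitter vacua $0,\pm\chi$ are all ghost free.

\section{Nonlinear perturbations}

We say that an Einstein-like vacuum has \emph{order $p$}, for an integer $p\geq2$, if $W=O(|S|^{p+1})$. Every Einstein-like vacuum has order $2$. Under \eqref{EL} we have $\widetilde\Pi=Q$ and $\widetilde F=W$. Dividing \eqref{exact} by $\sigma$ and reversing the trace, we bring the field equation to the form
\begin{align}
S=Z(S)+\mathcal T\cdot\nabla\nabla Q(S).\label{fix}
\end{align}
Here $\mathcal T$ is a covariantly constant tensor built from the metric. The matrix functions $Z$ and $Q$ are smooth, commute with changes of frame, and are $O(|S|^p)$. This structure also underlies the order-by-order argument of \cite{BCM}. We shall use it without any expansion.

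\medskip
\textbf{(a) A pointwise gap}

Fix a unit of length. Given a point and an orthonormal frame at that point, let $|T|$ be the largest absolute value of a component of the tensor $T$, and put
\[
J_k=\max_{0\leq j\leq k}|\nabla^jS| .
\]
Let the vacuum be Einstein-like and the metric be of class $C^5$. The chain rule gives
\begin{align*}
\nabla^2Q&=Q'(S)[\nabla^2S]+Q''(S)[\nabla S,\nabla S],\\
\nabla^3Q&=Q'(S)[\nabla^3S]+Q''(S)[\nabla S,\nabla^2S]_{\text{3 terms}}+Q'''(S)[\nabla S,\nabla S,\nabla S].
\end{align*}
For $|S|\leq1$, both $Q'$ and $Z'$ are bounded by a multiple of $|S|$, while $Q''$ and $Q'''$ are bounded. Eq.~\eqref{fix} and its first covariant derivative therefore imply
\begin{align}
|S|&\leq C\big(|S|^2+|\nabla S|^2+|S||\nabla^2S|\big),\label{i0}\\
|\nabla S|&\leq C\big(|S||\nabla S|+|\nabla S|^3+|\nabla S||\nabla^2S|+|S||\nabla^3S|\big).\label{i1}
\end{align}
No derivatives have been commuted, so the Riemann tensor does not appear. The constant $C$ depends only on $n$, $F$ and $\chi$. In particular, it is the same at all points and in all orthonormal frames.

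Every term on the right of \eqref{i0} and \eqref{i1} contains a factor $|S|$ or $|\nabla S|$, and at least one more factor. Hence
\[
J_1\leq4C\,J_3\,J_1\qquad\text{whenever }J_3\leq1 .
\]
Put $\epsilon=\min(1,1/4C)$. Then $J_3<\epsilon$ forces $J_1=0$.

Let $U$ be the set of points that admit an orthonormal frame with $J_3<\epsilon$. A frame extends continuously to a neighborhood, so $U$ is open. We have just seen that $S=0$ on $U$. Since $U$ is open, all derivatives of $S$ vanish on $U$, and by continuity $J_3=0$ on its closure. Thus $U$ is also closed. It is therefore empty or the whole manifold.

If $p\geq3$, the right side of \eqref{i0} acquires an extra factor $|S|$. Then $|S|\leq3CJ_2^2|S|$, and the same argument works with $J_2$ and a $C^4$ metric.

\medskip
\textbf{(b) Vacua that are not Einstein-like}

We now show that no other vacuum has a gap. Suppose first that $\beta\neq0$, or that $\beta=\sigma=0$. We use Kundt waves, whose field equations are well known to become linear in higher curvature gravity (see e.g.\ \cite{GHST}). Put $K=\chi/(n-1)$, and let $b(y)$ solve $b''=-Kb$ with $b(0)=0$, $b'(0)=1$. Put $w=b'$ and consider, for small $y>0$,
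\begin{align}
\dd s^2=\dd y^2+w^2\big[2\,\dd u\,\dd v+(Kv^2+\Phi(u,y))\,\dd u^2\big]+b^2\dd\Omega_{n-3}^2 .\label{wave}
\end{align}
For $\Phi=0$ this metric has constant curvature $K$.

For any $\Phi$, the two-metric in brackets has Gaussian curvature $K$ at fixed $y$. The shape operator of the surfaces of constant $y$ changes only by the term $\frac12\partial_y\Phi\,\partial_v\otimes\dd u$, which is traceless, has square zero and is divergence free on these surfaces. The Gauss--Codazzi equations then give
\begin{align}
S=w^2(\mathcal O\Phi)\,\dd u^2,\qquad
\mathcal O=-\frac12\Big[\partial_y^2+\Big(\frac{2w'}w+\frac{(n-3)b'}b\Big)\partial_y\Big].\label{Swave}
\end{align}
Thus $S^2=0$ and $\tr S=0$, so that $\widetilde\Pi=\beta S$ and $\widetilde F=0$.

By the Bianchi identity $S$ is divergence free. Hence $\mathcal D[S]$ is minus the variation of the Ricci tensor in the direction $\delta g=S$. This variation stays within the family \eqref{wave}, with $\delta\Phi=\mathcal O\Phi$. By \eqref{Swave} it equals $\chi S+w^2(\mathcal O^2\Phi)\dd u^2$. Eq.~\eqref{exact} becomes
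\[
E=w^2\big[(\sigma-\beta\mathcal O)\mathcal O\Phi\big]\dd u^2 .
\]
In both cases under consideration there is a function $Y(y)$ with $(\sigma-\beta\mathcal O)\mathcal OY=0$ and $\mathcal OY\not\equiv0$. Take $\Phi=\phi(u)Y(y)$, where $\phi\not\equiv0$ is smooth and vanishes for $u\leq0$. The resulting solution has $S=0$ on an open set, but not everywhere.

It remains to treat $\beta=0$, $\gamma\neq0$. Consider an FRW metric with scale factor $a(t)$ and spatial curvature $k$. Put $d=n-1$, $H=\dot a/a$ and $X=\dot H$. The Ricci eigenvalues are
\[
\lambda_0=d(X+H^2),\qquad\lambda_1=X+dH^2+(d-1)k/a^2,
\]
with multiplicities $1$ and $d$. Regard $F$ as a function of $a,H,X$. Variation of the lapse shows that $E_{00}=0$ reads
\begin{align}
F-HF_H-XF_X+H\dot F_X+dH^2F_X=0,\label{FRW}
\end{align}
where $\dot F_X$ is the time derivative of $F_X$. Where $H\neq0$, the other field equations follow from $\nabla^\mu E_{\mu\nu}=0$.

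The vacuum is represented by $k=-1$ and $a=b(t)$, and $H\neq0$ at a small time $t_0>0$. The coefficient of $\dot X$ in \eqref{FRW} is there $HF_{XX}=4d^2\gamma H\neq0$. So \eqref{FRW} is a regular third order equation for $a$ near these data. Change $\ddot a(t_0)$ slightly. The new solution has $\lambda_0\neq\chi$ at $t_0$. By continuous dependence on the data, $J_3$ is as small as we wish at $t_0$.

Parts (a) and (b) together prove our main result.

\begin{theorem}\label{gap}
Let $\chi$ be a vacuum of the action \eqref{action}. The following are equivalent.
\begin{itemize}
\item[(i)] The vacuum is Einstein-like.
\item[(ii)] There is $\epsilon>0$, depending only on $n$, $F$ and $\chi$, such that every $C^5$ solution with $J_3<\epsilon$ at one point, in one orthonormal frame, satisfies $R_{\mu\nu}=\chi g_{\mu\nu}$ everywhere.
\end{itemize}
If the vacuum has order $p\geq3$, then (ii) holds for $C^4$ solutions with $J_2$ in place of $J_3$.
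\end{theorem}

For example, take $F=R+\alpha\mathcal R_3$ and $\ell=|\alpha|^{1/4}$. By scaling, any smooth solution that is not Ricci flat obeys
\[
\max_{0\leq j\leq3}\ell^{\,j+2}|\nabla^jR_{\mu\nu}|\geq\epsilon_n
\]
at all points and in all orthonormal frames, where $\epsilon_n>0$ depends only on $n$. Such a solution is nowhere weakly curved and slowly varying on the scale $\ell$.

\medskip
\textbf{(c) Metrics of low regularity}

The argument in (a) differentiates the field equation, so it might miss modes that are excited only by rough fields. Let the vacuum be Einstein-like of order $p$, and let the metric be merely $C^2$. We call it a \emph{weak solution} if \eqref{fix} holds in the sense of distributions. Define
\[
s=\frac2{p-1},\qquad\text{so that}\quad 0<s\leq2,\quad ps-2=s .
\]

Work in a coordinate ball $B_r$ with $r\leq1$, and let $|S|$ now refer to coordinate components. Pair \eqref{fix} with a test function $\varphi$ and move both derivatives off $Q$. This gives
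\begin{align}
\Big|\int\varphi\,S_{\mu\nu}\,\dd^nx\Big|\leq C\int|S|^p\big(|\varphi|+|\partial\varphi|+|\partial^2\varphi|\big)\dd^nx ,\label{weak}
\end{align}
where $C$ now depends also on $C^2$ bounds for the metric and its inverse. Introduce the seminorm
\[
[S]_s=\sup_{x\pm y\in B_r,\ y\neq0}\frac{|S(x+y)+S(x-y)-2S(x)|}{|y|^s}.
\]
Take for $\varphi$ a standard even mollifier of width $\delta$ centered at $x$. The average $\int\varphi S\,\dd^nx$ differs from $S(x)$ by at most $[S]_s\delta^s$. Hence \eqref{weak} yields
\begin{align}
|S(x)|\leq[S]_s\,\delta^s+L\,\delta^{-2}\sup_{B_\delta(x)}|S|^p\qquad\text{if }B_\delta(x)\subset B_r,\label{step}
\end{align}
with $L$ independent of $x$, $\delta$ and $r$.

We iterate this inequality on shrinking balls, as in the study of dead cores for degenerate elliptic equations \cite{Diaz}. No ellipticity is needed here. Choose $\zeta>0$ with $L(8\zeta)^p\leq\zeta$, and suppose that
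\begin{align}
[S]_s+r^{-s}\sup_{B_r}|S|\leq\zeta/2 .\label{small}
\end{align}
Put $\delta_j=2^{-j}r/4$, $r_j=r/2+2\delta_j$ and $M_j=\sup_{B_{r_j}}|S|$. Since $r_0=r$ and $4^s\leq16$, we have $M_0\leq8\zeta\delta_0^s$. If $M_j\leq8\zeta\delta_j^s$, then \eqref{step} and $r_{j+1}=r_j-\delta_j$ give
\[
M_{j+1}\leq\zeta\delta_j^s+L(8\zeta)^p\delta_j^{ps-2}\leq2\zeta\delta_j^s\leq8\zeta\delta_{j+1}^s .
\]
So $M_j\to0$, and we obtain the following.

\begin{lemma}\label{core}
A weak solution that satisfies \eqref{small} has $S=0$ on $B_{r/2}$.
\end{lemma}

The left side of \eqref{small} tends to zero as $r\to0$ in each of three situations:
\begin{itemize}
\item[(A)] $p=2$, $S$ is $C^2$, and $S$, $\partial S$, $\partial^2S$ vanish at the center;
\item[(B)] $p=3$, $S$ is $C^1$, and $S$, $\partial S$ vanish at the center;
\item[(C)] $p\geq4$, $S$ is locally H\"older continuous with an exponent greater than $s$, and $S$ vanishes at the center.
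\end{itemize}
In each case the set of points with the stated vanishing is closed by continuity and open by Lemma~\ref{core}. If it is nonempty, then $S\equiv0$.

\medskip
\textbf{(d) Sharpness}

Take $P=x+\alpha x^{p+1}$ with $\alpha<0$. The vacuum $\chi=0$ is ghost free and has order $p$. For a spatially flat FRW metric,
\[
F=R+X^{p+1}\omega(H^2/X),\qquad\omega(q)=\alpha\big[d^{p+1}(1+q)^{p+1}+d(1+dq)^{p+1}\big].
\]
Write $\omega_0=\omega(0)<0$, and substitute $H=z^{p+1}$, $X=z^2\xi(z)$. Then $H^2/X=z^{2p}/\xi$ and $H\,\dd/\dd t=(p+1)^{-1}Xz\,\dd/\dd z$. After division by $H^2$, eq.~\eqref{FRW} becomes
\[
d(d-1)+p\,\omega_0\,\xi^p(\xi+z\xi')+z^{2p}(G_1+G_2\,z\xi')=0,
\]
where $G_1$ and $G_2$ are analytic in $(z,\xi)$ for $\xi\neq0$. Solving for $z\xi'$, we get
\[
z\xi'=\Psi(z,\xi),\qquad\Psi(0,\xi)=-\xi+\xi_0^{p+1}\xi^{-p},\qquad\xi_0=\Big(\frac{d(d-1)}{p|\omega_0|}\Big)^{1/(p+1)},
\]
with $\Psi$ analytic near $(0,\xi_0)$.

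The Briot--Bouquet theorem \cite{Hille} states that such an equation has a unique analytic solution with $\xi(0)=\xi_0$, provided that $\Psi(0,\xi_0)=0$ and that $\partial_\xi\Psi(0,\xi_0)$ is not a positive integer. Here this derivative is $-(p+1)$, so the theorem applies. By uniqueness the solution is real.

From $\dd t=(p+1)z^{p-2}\dd z/\xi$ we see that $z$ is an analytic function of $t^{1/(p-1)}$ with a simple zero at $t=0$. Thus $S$ is $t^s$, and $Q$ is $t^{2+s}$, times an analytic function of $t^{1/(p-1)}$. The leading coefficient of $S$ is nonzero.

Attach Minkowski spacetime for $t\leq0$. The metric and $Q$ are then $C^2$, and \eqref{fix} holds across $t=0$. This solution is flat in the past and is not Einstein in the future. Its Ricci tensor is $C^{1,1}$ for $p=2$, Lipschitz for $p=3$, and $C^{0,s}$ for $p\geq4$. We summarize (c) and (d) as follows.

\begin{theorem}\label{rough}
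Let $\chi$ be an Einstein-like vacuum of order $p$. A weak solution is Einstein everywhere if $S$ has the regularity in (A), (B) or (C) and vanishes as stated there at one point. In particular, a $C^4$ solution that is Einstein with constant $\chi$ on an open set is so everywhere.

The regularity assumptions are sharp. For every $n\geq3$ and $p\geq2$ the conclusion fails, in a ghost free RicPoly model, if they are relaxed to $C^{1,1}$, $C^{0,1}$ and $C^{0,s}$ respectively.
\end{theorem}

For $p=2$ the solution in (d) also continues analytically through $t=0$, where $S=\nabla S=0$. So the condition on second derivatives in (A) cannot be dropped.

\section{Black hole and cosmological solutions}

We say that a solution \emph{approaches the vacuum $\chi$} if there is a sequence of charts, all defined on one fixed ball, in which the metric converges in $C^4$ to a metric with $R_{\mu\nu}=\chi g_{\mu\nu}$. This covers the standard boundary conditions.

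First, an asymptotically flat metric approaches $\chi=0$ if $g_{\mu\nu}-\eta_{\mu\nu}$ and its first four derivatives tend to zero at large distance, uniformly on some time interval. No decay rate is required.

Second, suppose that $g=\Omega^{-2}\hat g$ near a single point $x=0$ of a conformal boundary. Assume that $\hat g$ and $\Omega$ are $C^4$ up to the boundary, with $\Omega(0)=0$ and $\dd\Omega(0)=\varpi\neq0$. Under $x\mapsto\delta x$ the metric becomes
\[
\big(\Omega(\delta x)/\delta\big)^{-2}\hat g(\delta x)\ \longrightarrow\ (\varpi\cdot x)^{-2}\hat g(0)\qquad(\delta\to0).
\]
The convergence is in $C^4$ on compact subsets of $\varpi\cdot x>0$. The limit has constant curvature $-\hat g^{\mu\nu}(0)\varpi_\mu\varpi_\nu$. This treats null, de Sitter and anti-de Sitter infinity together, for any boundary metric.

Now let a $C^4$ solution approach an Einstein-like vacuum. In the given charts $S\to0$ in $C^2$, and the constant $L$ in \eqref{step} is uniform. Hence \eqref{small} holds, with $p=s=2$, in one of the charts. Lemma~\ref{core} gives $S=0$ on an open set, and Theorem~\ref{rough} extends this to the whole manifold.

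\begin{theorem}\label{asym}
Every $C^4$ solution that approaches an Einstein-like vacuum $\chi$ satisfies $R_{\mu\nu}=\chi g_{\mu\nu}$ everywhere.
\end{theorem}

No stationarity, symmetry, horizon condition or bound on the interior curvature is assumed. We note four consequences.

\emph{Black holes.} The linearized quasi-topological Ricci models of \cite{LLL} satisfy \eqref{EL} by construction. The simplest adds a multiple of $\tr(R^\mu{}_\nu-\frac Rn\delta^\mu_\nu)^3$ to the Einstein--Hilbert Lagrangian. For the static ansatz $-h\,\dd t^2+\dd r^2/f+r^2\dd\Omega^2$ used there, the Einstein equations give only Schwarzschild--(A)dS and its planar and hyperbolic versions. Theorem~\ref{asym} therefore proves the uniqueness expected in \cite{LLL}, under flat or (A)dS asymptotics. Outside the ansatz, every black hole with these asymptotics is one of general relativity, whether it is static, rotating or time dependent. Each vacuum uniqueness theorem reviewed in \cite{CCH} then carries over under its own hypotheses.

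\emph{Positive energy.} Let $n=4$, and let $\chi=0$ be ghost free. In RicPoly${}_{(4,N)}$ this requires only $\alpha_2=0$. The positive energy theorem \cite{SY,Witten} states that complete asymptotically flat vacuum initial data have nonnegative ADM energy, which vanishes only for slices of Minkowski spacetime. By Theorem~\ref{asym}, it applies to any such slice of a solution that is asymptotically flat in the above sense. This extends the positivity of energy in \cite{HZ} from linear gravitons to fields of arbitrary strength.

\emph{Initial data.} A smooth, globally hyperbolic solution that approaches an Einstein-like vacuum is an Einstein development of the first and second fundamental forms of a Cauchy surface. It therefore embeds in their unique maximal development \cite{CBG}. Although \eqref{fe} is of fourth order, such solutions carry no further free data.

\emph{Transitions between vacua.} The RicPoly${}_{(4,4)}$ model of \cite{HZ} can be written as
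\[
P(x)=\frac\chi2+(x-\chi)-\frac2{\chi^2}(x-\chi)^3-\frac3{2\chi^3}(x-\chi)^4,
\]
which exhibits its ghost free vacuum $\chi$. For $\chi>0$, it was suggested in \cite{HZ} that the universe might pass between this de Sitter phase and the other vacua of the model. Theorem~\ref{gap} excludes such a history for smooth sourceless solutions. A spacetime that comes within the gap of the ghost free phase at one event lies in that phase at all times. Likewise, Theorem~\ref{asym} excludes $C^4$ domain walls and Euclidean solutions that approach this vacuum and reach another.

\section{Concluding Remarks}

For Ricci Lagrangians, the linear condition \eqref{EL} is equivalent to an exact nonlinear property: the Einstein solutions are separated from all other smooth solutions by a pointwise gap. The singular surface anticipated in \cite{BJ} is present in these models. Smooth solutions can neither leave the Einstein branch nor join it, and the usual boundary conditions place them on it.

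These results are classical and concern regions without matter. They apply to the connected exterior of a source, but inside matter $S\neq0$ and the higher derivative modes can return. Non-Einstein solutions do exist, as Section~4(d) shows, so we do not claim that the models are ghost free on every background. Nor do we address strong coupling in the quantum theory. The next question is whether a regular star can be matched to the Einstein exterior that Theorem~\ref{asym} requires.

\end{document}
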